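\documentclass[11pt]{article}
\usepackage[a4paper, margin={1.2in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\IB}{\mathrm{IB}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\BS}[1]{\mathrm{B}\Sigma_{#1}}
\newcommand{\Bn}[1]{\mathrm{B}_{#1}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
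\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Th}{Th}

\title{Tightness from collection:\\ finitely axiomatized tight theories of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theory is \emph{tight} if inequivalent extensions of it in its own language are never bi-interpretable. Visser proved that $\PA$ is tight, while Enayat and Łełyk proved that no true arithmetical theory of bounded quantifier complexity is. Gruza, Kołodziejczyk and Łełyk constructed tight proper subtheories of $\PA$, whose models retain full induction on a definable cut.

We show that full induction is not needed anywhere. For every $n\ge 1$, the finitely axiomatized theory $\BS{n}+\exp+\neg\IS{n}$ is tight. So is Kaye's subtheory $\IB+\exp$ of $\PA$. In fact, bi-interpretable models of $\IB+\exp$ are always definably isomorphic.

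As a consequence, a theory axiomatized over $\mathrm{I}\Delta_0+\exp$ by Boolean combinations of the principles $\IS{n}$ and $\BS{n}$ is tight exactly if it proves $\IB$. We also answer a question of Gruza, Kołodziejczyk and Łełyk on semantical tightness, and we show that if $\ZF$ is consistent, then every finite fragment of $\ZFC$ has a consistent finitely axiomatized tight extension.
\end{abstract}

\section{Introduction}

This paper shows that the rigidity of Peano Arithmetic ($\PA$) under bi-interpretations does not depend on full induction, and that it is shared by some familiar finitely axiomatized theories.

Two structures, or two theories, are bi-interpretable if each can be interpreted in the other and the two interpretations are definably inverse to one another. Visser \cite{visser} discovered that bi-interpretable extensions of $\PA$ in the language of arithmetic must be equivalent. Enayat \cite{enayat} named this property \emph{tightness}, introduced the stronger properties of \emph{neatness} and \emph{solidity}, and established all three for $\ZF$ and for second-order arithmetic. Between tightness and solidity there is also \emph{semantical tightness}, which requires bi-interpretable models of the theory to be definably isomorphic.

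The proofs of these results use axiom schemes for formulas of arbitrary complexity, because an interpretation can be arbitrarily complex. A series of counterexamples suggested that this is unavoidable. Tightness fails for:
\begin{enumerate}[(a)]
\item Zermelo set theory and $\ZFC$ without Power Set \cite{fh};
\item the fragments of second-order arithmetic and class theory obtained by bounding the complexity of comprehension \cite{fw};
\item true arithmetical theories of bounded complexity, and the $\Pi_n$ consequences of $\ZF$ \cite{el,el-corr};
\item Kripke--Platek set theory and many of its extensions \cite{gm}.
\end{enumerate}

Gruza, Kołodziejczyk and Łełyk \cite{gkl} then showed that $\PA$ does have solid proper subtheories containing any given $\IS{n}$, as well as subtheories that are tight but not neat. Their theories are built for the purpose. Each model of one of them has a shortest definable cut, which therefore satisfies full induction, and the axioms tie the rest of the model to that cut. This left it unclear whether tightness occurs among the fragments of arithmetic studied for other reasons, and whether an arithmetical theory can be tight without some form of full induction.

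We prove that both things happen. For $n\ge1$, let
\[
\Bn{n} := \BS{n}+\exp+\neg\IS{n},
\]
and let $\IB$ be the theory $\BS{1}+\{\IS{n}\rightarrow\BS{n+1}\colon\, n\ge 1\}$, which comes from Kaye's work on $\kappa$-like models \cite{kaye95,kaye97}; see also \cite{kky}. The models of $\IB+\exp$ are the models of $\PA$ together with those of the theories $\Bn{n}$. Our main result, Theorem \ref{thm:main}, is that \emph{$\IB+\exp$ is semantically tight}. In particular, each of the finitely axiomatized theories $\Bn{n}$ is tight. We know of no earlier example of a consistent finitely axiomatized tight extension of $\mathrm{I}\Delta_0+\exp$. There is no conflict with (c), since $\Bn{n}$ is false in the standard model and $\IB$ has unbounded complexity.

The theorem determines exactly where tightness occurs in the hierarchy of induction and collection principles. Among the theories axiomatized over $\mathrm{I}\Delta_0+\exp$ by Boolean combinations of these principles, there is a weakest tight one, namely $\IB+\exp$. The theorem also answers Question 4 of \cite{gkl}. Questions 1--3 of that paper, the last two due to Enayat and to Pakhomov, ask whether a solid theory can have a model that interprets no model of $\PA$, can be finitely axiomatized, or can be interpretable in some $\IS{n}$. We obtain positive answers to the versions of all three in which solidity is replaced by semantical tightness. Our method does not give solidity itself, and $\IB+\exp$ is not even neat.

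Visser's argument sends a number $x$ of one model to the $x$-th element of the other and uses induction to see that this map is total. Without induction, the same idea yields only an isomorphism between two cuts, as in Pudlák's work \cite{pudlak}, and the cuts may be very short. We work instead with very large coded sets. We first show that in a model of $\IB+\exp$ any definable relation can be uniformized, on any coded set, by a number of coded functions that does not depend on the set. If $\MM$ and $\NN$ are bi-interpretable, it follows that $\NN$ can approximate a function coded in $\MM$ by a coded table of short lists of possible values. A secret sharing scheme turns this approximate information into exact information: there are arbitrarily large sets on which every graph coded in $\MM$ is also coded in $\NN$. Such graphs can carry the addition and multiplication tables of any bounded initial segment of $\MM$ over to $\NN$.

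The first step adapts the back-and-forth technique that Kossak \cite{kossak} and Kaye \cite{kaye91} used to construct automorphisms of models of $\Bn{n}$, and that was developed further in \cite{kky,fkwy}. The closest earlier result on interpretations is in \cite[Section 6.2]{gkl}, where Kaye's cardinality scheme is used to exclude bi-interpretations between models of $\PA$ and certain models of $\Bn{n}$. The secret sharing scheme is the standard one from \cite{bl}. In the last step we use a counting trick familiar from sum-product estimates such as \cite{bkt}.

Section \ref{sec:prelim} fixes the terminology, and Section \ref{sec:groundwork} establishes the uniformization principle. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:consequences} derives its consequences for fragments of $\PA$, and Section \ref{sec:stronger} deals with set theory. Some open problems are listed in Section \ref{sec:conclusion}.

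\section{Preliminaries}\label{sec:prelim}

All languages are finite, and ``definable'' means definable with parameters unless we say otherwise. The universes of $\MM$ and $\NN$ are $M$ and $N$. For a binary relation $R$, the \emph{section} $R_x$ is $\{y\colon\,(x,y)\in R\}$. The image $f[R]$ of a relation under a map $f$ is taken coordinatewise.

\subsection{Interpretability and categoricity-like notions}

We use the definitions of \cite[Section 2]{gkl}. An interpretation in a structure may use parameters and may translate equality as a congruence. Since models of arithmetic have a pairing function, allowing interpretations on tuples would change nothing in our main theorem. The structure defined in $\MM$ by an interpretation $\mathsf N$ is denoted by $\MM^{\mathsf N}$.

Let $\NN=\MM^{\mathsf N}$ and $\MM'=\NN^{\mathsf M}$. The pair $(\mathsf N,\mathsf M)$ is a \emph{retraction in $\MM$} if there is an $\MM$-definable isomorphism $\eta\colon\MM\to\MM'$. In that case, the formulas of $\mathsf N$, with parameters moved by $\eta$, define a structure $\NN'$ in $\MM'$. The pair is a \emph{bi-interpretation in $\MM$} if there is also an $\NN$-definable isomorphism from $\NN'$ onto $\NN$. The corresponding notions for theories use parameter-free formulas and require the isomorphisms to be provable.

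\begin{definition}
Let $T$ be a theory, and let $U,V$ range over extensions of $T$ in the same language.
\begin{enumerate}[(i)]
\item $T$ is \emph{tight} if $U\equiv V$ whenever $U$ and $V$ are bi-interpretable.
\item $T$ is \emph{neat} if $U\vdash V$ whenever $U$ is a retract of $V$.
\item $T$ is \emph{semantically tight} if for every bi-interpretation $(\mathsf N,\mathsf M)$ in a model $\MM\vDash T$ with $\MM^{\mathsf N}\vDash T$, there is an $\MM$-definable isomorphism from $\MM$ onto $\MM^{\mathsf N}$.
\item $T$ is \emph{solid} if the condition in (iii) holds for all retractions.
\end{enumerate}
\end{definition}

Solidity implies neatness and semantical tightness, and each of these implies tightness. All four properties pass to extensions in the same language.

It will be convenient to regard two bi-interpretable models as the sorts of a single structure. The following lemma is folklore.

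\begin{lemma}\label{lem:joint}
Let $(\mathsf N,\mathsf M)$ be a bi-interpretation in $\MM$, where $\MM$ and $\NN=\MM^{\mathsf N}$ are structures for the language of arithmetic. Let $\pi\colon M\to N$ be the quotient map, extended by $0$ outside the domain of $\mathsf N$, and let $\fA$ be the two-sorted structure $(\MM,\NN,\pi)$. Then:
\begin{enumerate}[(a)]
\item there is an $\fA$-definable surjection from $N$ onto $M$;
\item every $\fA$-definable relation on $M$ is $\MM$-definable, and every $\fA$-definable relation on $N$ is $\NN$-definable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$, $\MM'$, $\NN'$ be as above. For (a), compose the quotient map onto $M'$, again extended by $0$, with $\eta^{-1}$. The first half of (b) holds because $\fA$ is interpreted in $\MM$.

For the second half, let $\eta_*\colon\NN\to\NN'$ be the isomorphism induced by $\eta$, and let $\zeta\colon\NN'\to\NN$ be an $\NN$-definable isomorphism. Then $\alpha=\zeta\circ\eta_*$ is an $\fA$-definable automorphism of $\NN$. If $X$ is an $\fA$-definable relation on $N$, then the same formula, with shifted parameters, defines $\eta_*[X]$ in the copy of $\fA$ formed by $\MM'$ and $\NN'$. That copy is interpreted in $\NN$, so $\alpha[X]$ is $\NN$-definable. The graph of $\alpha$ is its own image under $\alpha$, so $\alpha$ is $\NN$-definable. Hence so is $X=\alpha^{-1}[\alpha[X]]$.
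\end{proof}

\subsection{Fragments of arithmetic}\label{subsec:arith}

Our reference for the facts in this subsection is \cite{hp}.

\paragraph{Theories.} We write $\EA$ for $\mathrm{I}\Delta_0+\exp$. The theories $\IS{n}$ and $\BS{n}$ extend $\IS{0}=\mathrm{I}\Delta_0$ by induction and collection, respectively, for $\Sigma_n$ formulas. For $n\ge1$ we have $\BS{n+1}\vdash\IS{n}\vdash\BS{n}+\exp$. The theory $\EA$ is finitely axiomatizable, and over $\EA$ each of $\IS{n}$ and $\BS{n}$ is equivalent to a single sentence. Thus each $\Bn{n}$ is finitely axiomatizable, and it extends $\IB+\exp$.

Every nonstandard model of $\PA$ has a $\Sigma_{n-1}$-elementary initial segment satisfying $\Bn{n}$; see \cite[Chapter IV.1(d)]{hp} or \cite[Section 2.3]{gkl}. So, every sentence true in $\N$ is consistent with $\Bn{n}$ for all sufficiently large $n$.

\paragraph{Finite sets.} Let $\MM\vDash\EA$. A set, relation or function is \emph{$\MM$-finite}, or just \emph{finite} if the model is clear, if it is coded by an element of $\MM$ under the Ackermann coding. We identify tuples and finite objects with their codes. A finite set $A$ has a cardinality $|A|\in M$. Apart from arities and the indices of formula classes, all numbers below may be nonstandard. A bounded definable set need not be finite.

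Finite sets are closed under products, power sets and the formation of sets of functions. A subset of a finite set is finite if it is defined by a bounded formula, which may mention finite objects and elementary functions. Induction holds for such formulas, and so do the basic laws of counting for finite sets, including the pigeonhole principle for finite functions.

If $\MM\vDash\BS{n}+\exp$, then the $\Sigma_n$-definable relations are closed under bounded quantification. Moreover, a bounded set is finite if it is defined from $\Sigma_{n-1}$ formulas by connectives and bounded quantifiers.

\section{Groundwork}\label{sec:groundwork}

In this section we isolate the one property of models of $\IB+\exp$ that our main argument uses. We first state it and note its immediate consequences, and then we prove that it holds.

\subsection{Piecewise choice}

A \emph{definable family} in a structure is a collection of sets $X_p$ such that both the range of the index $p$ and the relation $x\in X_p$ are definable. A \emph{fibre} of a function is the preimage of a single value.

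\begin{definition}\label{def:pc}
Let $\MM\vDash\EA$ be one of the sorts of a structure $\fA$. We say that $\MM$ has \emph{piecewise choice in $\fA$} if for every $\fA$-definable family of binary relations on $M$, indexed by elements of $M$, there is $e\in M$, $e\ge1$, with the following property. For each $R$ in the family and each finite set $A$, there is a finite function $\chi\colon A\to[0,e)$ such that for every fibre $K$ of $\chi$,
\begin{itemize}
\item either $K\cap\dom R=\emptyset$,
\item or there is a finite function $f\subseteq R$ with domain $K$.
\end{itemize}
For $\fA=\MM$ this is expressed by a first-order scheme, which we call $\PC$.
\end{definition}

The point of the definition is that $e$ depends on neither $R$ nor $A$. We do not require the set of fibres that meet $\dom R$ to be finite, nor the various functions $f$ to have a common bound.

\begin{lemma}\label{lem:pc}
Suppose that $\MM$ has piecewise choice in $\fA$, and fix an $\fA$-definable family of relations on $M$, indexed by elements of $M$. There is $e\in M$, $e\ge1$, such that the following hold for each $R$ in the family and all finite sets $A,B$.
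\begin{enumerate}[(a)]
\item If $R$ is binary and $A\subseteq\dom R$, then there is a finite function $f\subseteq R$ with $\dom f\subseteq A$ and $|\dom f|\ge|A|/e$.
\item If $R$ is unary, then $R\cap A$ is a union of fibres of a finite function $\chi\colon A\to[0,e)$.
\item If $R$ is binary and no section of $R\cap(A\times B)$ has a finite subset with more than $m$ elements, then there is a finite $L$ such that $R\cap(A\times B)\subseteq L\subseteq A\times B$ and $|L_x|\le em$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a largest fibre of the function $\chi$ from Definition \ref{def:pc}. For (b), apply the definition to the relations $R\times\{0\}$. For (c), view $R$ as a set of codes of pairs, and use (b) to get $\chi\colon A\times B\to[0,e)$ such that $R\cap(A\times B)$ is a union of fibres. Let $L$ consist of those $(x,y)\in A\times B$ for which the finite set $\{y'\in B\colon\,\chi(x,y')=\chi(x,y)\}$ has at most $m$ elements. Then $|L_x|\le em$. If $(x,y)\in R\cap(A\times B)$, then the set in question is contained in $R_x\cap B$, so $(x,y)\in L$. Finally, take the largest of the values of $e$ used.
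\end{proof}

We refer to such an $e$ as a \emph{constant} for the family.

\subsection{Piecewise choice from collection}

\begin{theorem}\label{thm:pc}
$\IB+\exp\vdash\PC$.
\end{theorem}

The case that needs work is that of a model $\MM\vDash\Bn{n}$, which we fix for the next two lemmas.

We begin with a standard observation. Suppose that $\exists w\,\theta(x,w)$, where $\theta$ is $\Pi_{n-1}$, holds at $0$ and is preserved by successor, but fails at $c$. Let $I$ be the set of those $i$ for which some $a$ satisfies $\forall x\!\le\! i\,\exists w\!\le\! a\,\theta(x,w)$, and for $i\in I$ let $a_i$ be the least such $a$. Then $I$ is a cut contained in $[0,c)$, and $i\mapsto a_i$ is a nondecreasing $\Sigma_n$-definable function whose restriction to $[0,i]$ is finite for each $i\in I$. The numbers $a_i$ are cofinal in $\MM$, since otherwise $I$ would be finite and would have a greatest element.

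The next lemma is a form of the coding lemma of Chong and Mourad \cite{cm}.

\begin{lemma}\label{lem:coding}
Let $\tau$ be a $\Sigma_n$-definable partial function with values in $[0,d)$, where $d\ge1$, and let $A$ be finite. Then some finite function $\tilde\tau\colon A\to[0,d)$ agrees with $\tau$ on $A\cap\dom\tau$.
\end{lemma}

\begin{proof}
Write $\tau(x)=v$ as $\exists w\,\psi(x,v,w)$ with $\psi\in\Pi_{n-1}$. If the lemma fails, then for every finite $f\colon A\to[0,d)$ there is $w$ such that $\psi(x,v,w)$ holds for some $x\in A$ and $v<d$ with $v\ne f(x)$. By $\BS{n}$, such a $w$ can always be found below a fixed $w_0$. Now let $f(x)=v$ if $\exists w\!<\!w_0\,\psi(x,v,w)$, and let $f(x)=0$ if there is no such $v$. This function is finite, and it has no $w<w_0$ as above, a contradiction.
\end{proof}

An \emph{$r$-ary profile} is a $\Sigma_n$-definable function $\tau$ with domain $I\times M^r$ and bounded range. We write $\bar x\sim_\tau\bar x'$ if $\tau(i,\bar x)=\tau(i,\bar x')$ for all $i\in I$. The following lemma carries out one step of a back-and-forth argument like those in \cite{kossak,kaye91,fkwy}, but for a whole finite set of tuples at once.

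\begin{lemma}\label{lem:forth}
For every $(r+1)$-ary profile $\tau$ there is an $r$-ary profile $\tau'$ with the following property. If $\bar x_0\in M^r$, $y_0\in M$, and $K$ is a finite set of tuples $\bar x$ satisfying $\bar x\sim_{\tau'}\bar x_0$, then there is a finite function $f$ on $K$ such that
\[
(\bar x,f(\bar x))\sim_\tau(\bar x_0,y_0)\quad\text{for all }\bar x\in K.
\]
\end{lemma}

\begin{proof}
Let the values of $\tau$ lie in $[0,d)$. For $i\in I$, let $\tau'(i,\bar x)$ be the code of the set
\[
\bigl\{\bigl(\ell,\langle\tau(0,\bar x,y),\ldots,\tau(i,\bar x,y)\rangle\bigr)\colon\,\ell\le i,\ y\le a_\ell\bigr\}.
\]
This set is obtained by an elementary operation from the sequence $\langle a_0,\ldots,a_i\rangle$ and the restriction of $\tau$ to $[0,i]\times\{\bar x\}\times[0,a_i]$. Both of these objects are finite, the latter by Lemma \ref{lem:coding}, and by $\BS{n}$ it is a $\Sigma_n$ property of a pair of numbers that they code them. So $\tau'$ is $\Sigma_n$-definable and has domain $I\times M^r$. Its values code subsets of the fixed finite set $[0,c)\times[0,d)^{\le c}$, so it is a profile.

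Given $\bar x_0$, $y_0$ and $K$, choose $\ell\in I$ with $y_0\le a_\ell$. Apply Lemma \ref{lem:coding} to $\tau$ and $[0,c)\times(K\cup\{\bar x_0\})\times[0,a_\ell]$ to obtain $\tilde\tau$. Consider the finite set of those $i<c$ for which
\begin{equation}\label{eq:overspill}
\forall\bar x\!\in\! K\ \exists y\!\le\! a_\ell\ \forall j\!\le\! i\ \ \tilde\tau(j,\bar x,y)=\tilde\tau(j,\bar x_0,y_0).
\end{equation}
It contains every $i\in I$, because $\tau'(\max(i,\ell),\bar x)=\tau'(\max(i,\ell),\bar x_0)$ for $\bar x\in K$. Hence its greatest element $i^*$ lies above $I$. Let $f(\bar x)$ be the least $y$ that witnesses \eqref{eq:overspill} for $\bar x$ and $i^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pc}]
In a model of $\PA$ we can take $e=2$, let $\chi$ be the characteristic function of $A\cap\dom R$, and let $f$ choose least witnesses. So let $\MM\vDash\Bn{n}$.

We claim that every definable relation on $M$ is invariant under $\sim_\tau$ for some profile $\tau$. We argue by induction on a defining formula. For an atomic formula, let $\tau(i,\bar x)$ be its truth value at $\bar x$. A negation needs no change of profile, and for a conjunction we pair the values of two profiles. If $\varphi(\bar x,y)$ is invariant under $\sim_\tau$, then $\exists y\,\varphi(\bar x,y)$ is invariant under $\sim_{\tau'}$, by Lemma \ref{lem:forth} for one-element sets $K$. This proves the claim.

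Now let $(R^p)_p$ be a definable family of binary relations. Choose a profile $\tau$ for the relation $\{(x,p,y)\colon\,(x,y)\in R^p\}$, let $\tau'$ be given by Lemma \ref{lem:forth}, and let the values of $\tau'$ lie in $[0,d)$. Put $e=d^c$. Given $p$ and a finite $A$, Lemma \ref{lem:coding} provides a finite function $t\colon[0,c)\times A\to[0,d)$ with $t(i,x)=\tau'(i,x,p)$ for $i\in I$. Let
\[
\chi(x)=\sum_{i<c}t(i,x)\,d^{\,i}<e.
\]
If $K$ is a fibre of $\chi$, then the elements of $K\times\{p\}$ are pairwise $\sim_{\tau'}$-equivalent. If $(x_0,y_0)\in R^p$ for some $x_0\in K$, then Lemma \ref{lem:forth} gives a finite function $f$ on $K$ with $(x,p,f(x))\sim_\tau(x_0,p,y_0)$ for all $x\in K$. By invariance, $f\subseteq R^p$.
\end{proof}

\section{Tightness without induction}\label{sec:main}

We now come to our main result.

\begin{theorem}\label{thm:main}
The theory $\EA+\PC$ is semantically tight. Hence $\IB+\exp$ is semantically tight, and so is the finitely axiomatized theory $\BS{n}+\exp+\neg\IS{n}$ for every $n\ge1$.
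\end{theorem}

We derive it from a statement about two-sorted structures. That statement is analogous to the internal categoricity theorem for $\PA$ (see \cite{vaananen}), with piecewise choice in the place of induction.

\begin{theorem}\label{thm:two-sorts}
Let $\MM,\NN\vDash\EA$ be the two sorts of a structure $\fA$. Suppose that both have piecewise choice in $\fA$, and that there are $\fA$-definable surjections $\pi\colon M\to N$ and $\rho\colon N\to M$. Then there is an isomorphism from $\MM$ onto $\NN$ that is definable without parameters in $(\MM,\NN,\pi)$.
\end{theorem}

Until Theorem \ref{thm:two-sorts} is proved, we keep its assumptions in force, and ``definable'' means $\fA$-definable. The assumptions are symmetric in $\MM$ and $\NN$. Using $\pi$, $\rho$ and pairing, we can index any definable family by elements of whichever sort we like. So, Lemma \ref{lem:pc} applies in each sort to all definable families of relations on that sort.

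\subsection{Comparing sizes}

The first task is to show that the two sorts roughly agree on which sets are large. Call an $\MM$-finite set $D$ \emph{faithful} if $\pi$ is injective on $D$ and $\pi[D]$ is bounded in $\NN$.

\begin{lemma}\label{lem:faithful}
For every $a\in M$ there is a faithful set with $a$ elements.
\end{lemma}

\begin{proof}
Finite subsets of faithful sets are faithful, so it is enough to find arbitrarily large ones. The relation $\{(x,v)\in M^2\colon\,\rho(\pi(v))=x\}$ has domain $M$. By Lemma \ref{lem:pc}(a), it contains $\MM$-finite functions $f$ with arbitrarily large domains. For each such $f$, the map $\pi\circ f$ is injective. Hence there are arbitrarily large $\MM$-finite sets on which $\pi$ is injective.

If $\pi$ is bounded on every $\MM$-finite set, we are done. Otherwise, fix an $\MM$-finite $A_0$ such that $\pi[A_0]$ is unbounded. The relation $\{(x,z)\in M\times A_0\colon\,\pi(x)<\pi(z)\}$ has domain $M$; let $e$ be a constant for it. By Lemma \ref{lem:pc}(a) and the pigeonhole principle, every $\MM$-finite set $D$ has an $\MM$-finite subset of size at least $|D|/(e|A_0|)$ on which $\pi$ is bounded by a single $\pi(z)$. Apply this to the sets found in the previous paragraph.
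\end{proof}

\begin{lemma}\label{lem:no-injection}
Let $\FF$ be a definable family of partial functions from $M$ to $N$, and let $b\in N$. There is $m\in M$ such that no $F\in\FF$ maps an $\MM$-finite set of size at least $m$ injectively into an $\NN$-finite set of size at most $b$.
\end{lemma}

\begin{proof}
Consider the partial functions $h\circ F\circ g\circ\rho$ on $N$, where $F\in\FF$, the function $g$ is $\MM$-finite, and the function $h$ is $\NN$-finite. They form a definable family; let $e\in N$ be a constant for it. By Lemma \ref{lem:faithful} with the sorts exchanged, there are $m\in M$ and an $\NN$-finite set $Z$ with $|Z|>eb$ such that $\rho$ maps $Z$ injectively into $[0,m)$.

Suppose that $F\in\FF$ maps an $\MM$-finite $A$ with $|A|\ge m$ injectively into an $\NN$-finite $B$ with $|B|\le b$. Choose an $\MM$-finite injection $g\colon[0,m)\to A$ and an $\NN$-finite injection $h\colon B\to[0,b)$. Then $h\circ F\circ g\circ\rho$ maps $Z$ injectively into $[0,b)$. By Lemma \ref{lem:pc}(a), its restriction to some subset of $Z$ with more than $b$ elements is $\NN$-finite. This contradicts the pigeonhole principle in $\NN$.
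\end{proof}

\begin{lemma}\label{lem:pigeonhole}
Let $\FF$ and $b$ be as in Lemma \ref{lem:no-injection}. There is $m\in M$ with the following property. If $s\ge1$ and $F\in\FF$ maps an $\MM$-finite set $C$ with $|C|\ge ms$ into $[0,b)$, then $F$ is constant on an $\MM$-finite subset of $C$ with $s$ elements.
\end{lemma}

\begin{proof}
Let $m_0$ be given by Lemma \ref{lem:no-injection}, and let $e\in M$ be a constant for the family of relations $F(x)=F(x')$, where $F\in\FF$. Put $m=em_0$.

Suppose that the conclusion fails for $F$, $C$ and $s$. By Lemma \ref{lem:pc}(c), the equivalence relation induced by $F$ on $C$ is contained in an $\MM$-finite $L\subseteq C^2$ whose sections have size at most $es$. Replacing $L$ by $L\cap L^{-1}$, we may assume that $L$ is symmetric. Let $H$ be an $\MM$-finite subset of $C$ of greatest size in which no two distinct elements are $L$-related. Then $F$ is injective on $H$, so $|H|<m_0$. By maximality, $C=\bigcup_{x\in H}L_x$. Hence $|C|<m_0es=ms$, a contradiction.
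\end{proof}

\subsection{Transferring finite graphs}

A \emph{graph} on a set is a symmetric irreflexive relation on it. Our next goal is to find large sets on which $\pi$ sends every $\MM$-finite graph to an $\NN$-finite one. We start with an approximate statement, which holds on all faithful sets.

\begin{lemma}\label{lem:lists}
There is $m\in M$ with the following property. For every faithful $D$ and every $\MM$-finite partial function $u$ from $D^3$ to $D$, there are an $\NN$-finite $S\subseteq N^3\times N$ and an $\MM$-finite $L\subseteq D^3\times D$ such that for all $\bar x\in D^3$ and $y\in D$ we have $|L_{\bar x}|\le m$ and
\[
u(\bar x)=y\quad\Longrightarrow\quad(\pi(\bar x),\pi(y))\in S\quad\Longrightarrow\quad y\in L_{\bar x}.
\]
\end{lemma}

\begin{proof}
Let $e_1\in N$ be a constant for the family of relations $\pi[u]\subseteq N^3\times N$, where $u\subseteq M^3\times M$ is $\MM$-finite. Let $m_0$ be given by Lemma \ref{lem:no-injection} for $\FF=\{\pi\}$ and $b=e_1$. Let $e_2\in M$ be a constant for the family of relations
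\[
R(D,S)=\{(\bar x,y)\in D^3\times D\colon\,(\pi(\bar x),\pi(y))\in S\},
\]
where $D$ is $\MM$-finite and $S$ is $\NN$-finite. Put $m=e_2m_0$.

Let $D$ and $u$ be given. Since $D$ is faithful, $\pi[u]$ is bounded and is the graph of a partial function. By Lemma \ref{lem:pc}(c) in $\NN$, it is contained in an $\NN$-finite $S$ whose sections have size at most $e_1$. Each section of $R(D,S)$ is mapped by $\pi$ injectively into a section of $S$, so it has no $\MM$-finite subset of size $m_0$. By Lemma \ref{lem:pc}(c) in $\MM$, the relation $R(D,S)$ is contained in an $\MM$-finite $L\subseteq D^3\times D$ whose sections have size at most $m$.
\end{proof}

The bound $m$ does not depend on $u$, so we can choose $u$ with $m$ in mind. We take the reconstruction function of a secret sharing scheme. There are $k$ participants, and for each graph $G$ on them there is a secret $y_G$. Two participants can compute $y_G$ from their shares if they are adjacent in $G$. If they are not, they cannot even confine it to a list of $m$ candidates.

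\begin{lemma}\label{lem:sharing}
The following is provable in $\EA$. Let $k,m$ be numbers, and let $\GG$ be the set of all finite graphs on $[0,k)$. There are finite sets $X,Y$ and a finite function $u\colon X\times X\times\GG\to Y$ with the following property. For every finite function $\Lambda$ that assigns a set of size at most $m$ to each element of $X\times X\times\GG$, there are a finite sequence $(x_i)_{i<k}$ of distinct elements of $X$ and a finite family $(y_G)_{G\in\GG}$ of elements of $Y$ such that for all $G\in\GG$ and all distinct $i,j<k$:
\begin{enumerate}[(i)]
\item if $(i,j)\in G$, then $u(x_i,x_j,G)=y_G$;
\item if $(i,j)\notin G$, then $y_G\notin\Lambda(x_i,x_j,G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $q>mk^2|\GG|$, and let $Y$ be the additive group of residues modulo $q$. Let $X$ consist of the pairs $(i,\sigma)$, where $i<k$ and $\sigma\colon\GG\times[0,k)\to Y$. Define
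\[
u\bigl((i,\sigma),(j,\sigma'),G\bigr)=\sigma(G,j)+\sigma'(G,i).
\]
Let $\Omega$ be the set of all tuples $\bigl((y_G)_{G\in\GG},(\sigma_i)_{i<k}\bigr)$ that satisfy
\[
\sigma_i(G,j)+\sigma_j(G,i)=y_G\qquad\text{for all }G\in\GG\text{ and }(i,j)\in G.
\]
This is a finite group under coordinatewise addition. For any element of $\Omega$, the points $x_i=(i,\sigma_i)$ are distinct and satisfy (i).

Let $\Lambda$ be given. Fix $G$ and distinct $i,j$ with $(i,j)\notin G$. We claim that some $\omega\in\Omega$ has $y_G=1$ and $\sigma_i=\sigma_j=0$. Indeed, each unordered edge of $G$ has an endpoint outside $\{i,j\}$. For each such edge, let $\ell$ be the least such endpoint, let $\ell'$ be the other endpoint, and put $\sigma_\ell(G,\ell')=1$. Put $y_G=1$, and let all remaining coordinates be $0$. This proves the claim.

On each coset of the subgroup generated by $\omega$, the points $x_i$ and $x_j$ stay fixed, while $y_G$ takes each of its $q$ possible values once. So the proportion of elements of $\Omega$ with $y_G\in\Lambda(x_i,x_j,G)$ is at most $m/q$. There are at most $k^2|\GG|$ triples $(G,i,j)$ to consider. By the choice of $q$, some element of $\Omega$ satisfies (ii) for all of them.
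\end{proof}

\begin{lemma}\label{lem:graphs}
For every $s\in M$, $s\ge1$, there is a faithful set $H$ with $s$ elements such that $\pi[E]$ is $\NN$-finite for every $\MM$-finite graph $E$ on $H$.
\end{lemma}

\begin{proof}
Let $e\in N$ be a constant for the family of sets $\pi[A]$, where $A$ is $\MM$-finite. Let $m_1$ be given by Lemma \ref{lem:pigeonhole} for $b=e$ and the family of functions $\chi\circ\pi$, where $\chi$ is an $\NN$-finite function. Put $k=m_1s$, and let $m$ be as in Lemma \ref{lem:lists}.

Apply Lemma \ref{lem:sharing} in $\MM$ to $k$ and $m$, obtaining $\GG$, $X$, $Y$ and $u$. By Lemma \ref{lem:faithful}, we can use $\MM$-finite injections to identify $\GG$, $X$ and $Y$ with subsets of a faithful set $D$. Let $S$ and $L$ be given by Lemma \ref{lem:lists} for $D$ and $u$. Let $(x_i)_{i<k}$ and $(y_G)_{G\in\GG}$ be given by Lemma \ref{lem:sharing} for $\Lambda(\bar x)=L_{\bar x}$. For all $G\in\GG$ and all distinct $i,j<k$, we then have
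\begin{equation}\label{eq:trace}
(i,j)\in G\quad\Longleftrightarrow\quad\bigl(\pi(x_i),\pi(x_j),\pi(G),\pi(y_G)\bigr)\in S,
\end{equation}
where $\pi(G)$ is the value of $\pi$ at the element of $D$ identified with $G$. The implication from left to right follows from (i) and the first implication in Lemma \ref{lem:lists}. The converse follows from (ii) and the second implication.

Let $C=\{x_i\colon\,i<k\}$. The set $\pi[C]$ is bounded, so by Lemma \ref{lem:pc}(b) it is a union of fibres of an $\NN$-finite function $\chi$ with values in $[0,e)$. By the choice of $k$, the function $\chi\circ\pi$ is constant on an $\MM$-finite $H\subseteq C$ with $s$ elements. The corresponding fibre $T$ of $\chi$ is $\NN$-finite, and
\[
\pi[H]\subseteq T\subseteq\pi[C].
\]
Let $E$ be an $\MM$-finite graph on $H$, and let $G=\{(i,j)\colon\,(x_i,x_j)\in E\}$. By \eqref{eq:trace} and the two inclusions,
\[
\pi[E]=\bigl\{(z,z')\in T^2\colon\,z\ne z'\text{ and }(z,z',\pi(G),\pi(y_G))\in S\bigr\}.
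\]
The set on the right is $\NN$-finite.
\end{proof}

\subsection{Constructing the isomorphism}

A \emph{local isomorphism} from one model of $\EA$ to another, or to itself, is a bijection $j\colon[0,a]\to[0,a']$ that preserves the ternary relations $x+y=z$ and $x\cdot y=z$ in both directions. Such a map preserves order, and its restrictions to smaller intervals $[0,a_0]$ are again local isomorphisms.

Call a local isomorphism from $\MM$ to $\NN$ \emph{simple} if it equals $h\circ\pi\circ g$ for some $\MM$-finite function $g$ and $\NN$-finite function $h$. The simple local isomorphisms form a family that is closed under such restrictions and is definable without parameters in $(\MM,\NN,\pi)$.

\begin{lemma}\label{lem:existence}
For every $a\in M$ there is a simple local isomorphism with domain $[0,a]$.
\end{lemma}

\begin{proof}
We may assume that $a\ge1$. Take $H$ from Lemma \ref{lem:graphs} with $(a+1)+(a+1)^2$ elements. In $\MM$, list them without repetition as $g(x)$ for $x\le a$ and $w(x,y)$ for $x,y\le a$. Consider five $\MM$-finite graphs on $H$:
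\begin{itemize}
\item $E_0$ joins $g(x)$ to $g(y)$ whenever $x\ne y$;
\item $E_1$ joins $w(x,y)$ to $g(x)$, and $E_2$ joins $w(x,y)$ to $g(y)$;
\item for $*\in\{+,\times\}$, the graph $E_*$ joins $w(x,y)$ to $g(x*y)$ whenever $x*y\le a$.
\end{itemize}
Their images under $\pi$ are $\NN$-finite. Hence so is the domain $V$ of $\pi[E_0]$, which is the range of $\pi\circ g$. So are the two relations
\[
P_*=\bigl\{(z_1,z_2,z_3)\in V^3\colon\,\exists t\,\bigl((t,z_1)\in\pi[E_1]\wedge(t,z_2)\in\pi[E_2]\wedge(t,z_3)\in\pi[E_*]\bigr)\bigr\}.
\]
Since $\pi$ is injective on $H$, the map $\pi\circ g$ is an isomorphism from $[0,a]$, with the ternary relations of addition and multiplication, onto $(V,P_+,P_\times)$.

In particular, the relation $\exists z_2\,P_+(z_1,z_2,z_3)$ between $z_1$ and $z_3$ is an $\NN$-finite linear order on $V$. Counting predecessors in $\NN$ gives an $\NN$-finite order isomorphism $h$ from $V$ onto some interval $[0,a']$. Then $j=h\circ\pi\circ g$ is an order isomorphism from $[0,a]$ onto $[0,a']$, so it preserves $0$ and the successor relation. Therefore the $\NN$-finite relations $Q_*=h[P_*]$ satisfy, for all $x,z\le a'$ and $y<a'$,
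\begin{align*}
Q_+(x,0,z)&\leftrightarrow z=x, & Q_+(x,y+1,z)&\leftrightarrow z>0\wedge Q_+(x,y,z-1),\\
Q_\times(x,0,z)&\leftrightarrow z=0, & Q_\times(x,y+1,z)&\leftrightarrow\exists t\!\le\! a'\,\bigl(Q_\times(x,y,t)\wedge Q_+(t,x,z)\bigr),
\end{align*}
because their preimages under $j$ satisfy the same equivalences. By bounded induction on $y$ in $\NN$, the relations $Q_+$ and $Q_\times$ are addition and multiplication on $[0,a']$. Thus $j$ is a local isomorphism.
\end{proof}

It remains to see that these maps fit together. We cannot prove this directly by induction, since the set on which two of them agree is not known to be finite. The next lemma gets around the difficulty by writing each small number as a ratio of differences of elements of a dense set.

\begin{lemma}\label{lem:rigidity}
Let $\FF$ be a definable family of local isomorphisms from $\MM$ to $\MM$, and let $e$ be a constant for $\FF$. If $\theta\in\FF$ has domain $[0,a]$ and $a\ge e^2(t+1)$, then $\theta$ is the identity on $[0,t]$.
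\end{lemma}

\begin{proof}
By Lemma \ref{lem:pc}(a), there is a finite $X\subseteq[0,a]$ with $|X|\ge(a+1)/e$ such that $\theta{\upharpoonright}X$ is finite. Note that $|X|^2>(t+1)(a+1)$.

Let $z\le t$. The map $(x,x')\mapsto x+zx'$ sends $X^2$ into $[0,(t+1)(a+1))$, so it is not injective. Hence there are $x_1,\ldots,x_4\in X$ with
\begin{equation}\label{eq:ratio}
x_2>x_4\quad\text{and}\quad z\cdot(x_2-x_4)=x_3-x_1.
\end{equation}
For any such quadruple, $z$ and both differences lie in $[0,a]$, so
\[
\theta(x_2)>\theta(x_4)\quad\text{and}\quad\theta(z)\cdot(\theta(x_2)-\theta(x_4))=\theta(x_3)-\theta(x_1).
\]
Thus we can find $\theta(z)$ by searching $X^4$ for a solution of \eqref{eq:ratio} and dividing. This defines $\theta{\upharpoonright}[0,t]$ from the finite function $\theta{\upharpoonright}X$ by a bounded formula. Since $\theta$ preserves $0$ and successor, bounded induction shows that $\theta(z)=z$ for all $z\le t$.
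\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two-sorts}]
If $j_1,j_2$ are simple local isomorphisms with the same domain $[0,a]$ and $j_1(a)\le j_2(a)$, then $j_2^{-1}\circ j_1$ is a local isomorphism from $\MM$ to $\MM$. Let $e$ be a constant for the definable family of all such maps. By Lemma \ref{lem:rigidity}, applied after restricting to a common domain, any two simple local isomorphisms that are defined at $e^2(t+1)$ agree on $[0,t]$.

Put $\iota(x)=y$ if for every $a\in M$ there is a simple local isomorphism that is defined at $a$ and maps $x$ to $y$. This is a parameter-free definition in $(\MM,\NN,\pi)$. By Lemma \ref{lem:existence} and the previous paragraph, $\iota$ is a function defined on all of $M$, and its restriction to each interval $[0,t]$ is a local isomorphism. So $\iota$ is an isomorphism from $\MM$ onto an initial segment of $\NN$. By Lemma \ref{lem:no-injection} for $\FF=\{\iota\}$, that segment is not contained in any $[0,b)$. Hence it is all of $\NN$.
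\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\mathsf N,\mathsf M)$ be a bi-interpretation in $\MM$, where $\MM$ and $\NN=\MM^{\mathsf N}$ satisfy $\EA+\PC$. Form $\fA=(\MM,\NN,\pi)$ as in Lemma \ref{lem:joint}. By part (a) of that lemma there are definable surjections in both directions, and by part (b) both sorts have piecewise choice in $\fA$. Theorem \ref{thm:two-sorts} gives an $\fA$-definable, and hence $\MM$-definable, isomorphism from $\MM$ onto $\NN$. The remaining assertions follow from Theorem \ref{thm:pc}.
\end{proof}

\begin{remark}
The definition of the isomorphism uses no parameters other than those of $\mathsf N$. So Theorem \ref{thm:main} also holds for the more demanding version of semantical tightness discussed in \cite[Section 2.2]{gkl}.
\end{remark}

\section{Consequences for fragments of PA}\label{sec:consequences}

\subsection{Tightness in the induction and collection hierarchy}

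Call a theory \emph{hierarchical} if it is axiomatized over $\EA$ by a set of Boolean combinations of the sentences $\IS{n}$ and $\BS{n}$, $n\ge1$. Examples are $\IS{n}$, $\Bn{n}$, $\IB+\exp$ and $\PA$. For such theories, Theorem \ref{thm:main} is best possible.

\begin{theorem}\label{thm:classification}
Let $T$ be hierarchical.
\begin{enumerate}[(a)]
\item $T$ is tight if and only if it is semantically tight, if and only if $T\vdash\IB$.
\item Suppose that $T$ is a subtheory of $\PA$. Then $T$ is neat if and only if it is solid, if and only if $T\equiv\PA$.
\end{enumerate}
\end{theorem}

The negative half of (a) comes from the construction of Enayat and Łełyk \cite{el}; see also \cite[Section 4]{gkl}. We recall it, because we need two models at the same level of the hierarchy.

\begin{lemma}\label{lem:not-tight}
For every $n\ge0$, the theory $\IS{n}+\exp+\neg\BS{n+1}$ is not tight.
\end{lemma}

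\begin{proof}
Let $\HH\vDash\PA+\neg\Con(\PA)$ have an arithmetical elementary diagram, and let $\KK$ be the substructure of its elements that are $\Sigma_{n+1}$-definable without parameters. Then $\KK$ is a nonstandard $\Sigma_{n+1}$-elementary substructure of $\HH$ and satisfies $\IS{n}+\exp+\neg\BS{n+1}$ \cite[Chapter IV.1(d)]{hp}.

The structure $\KK$ is interpretable in $\N$. Conversely, $\KK$ defines its standard cut, by means of the satisfaction predicate for $\Sigma_{n+1}$ formulas, as the set of those $x$ for which some element has no $\Sigma_{n+1}$ definition below $x$. These interpretations form a parameter-free bi-interpretation. One of the required isomorphisms sends $x\in\N$ to the $x$-th element of $\KK$. The other sends an element of $\KK$ to the element with the same least definition in the copy of $\KK$ built on the standard cut. So $\Th(\KK)$ is bi-interpretable with $\Th(\N)$.

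By Rosser's theorem and the arithmetized completeness theorem, there are two choices of $\HH$ that disagree on a $\Sigma_1$ sentence. The two resulting theories $\Th(\KK)$ disagree on the same sentence, and they are bi-interpretable with each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
(a) If $T\vdash\IB$, then $T$ is semantically tight by Theorem \ref{thm:main}. Otherwise, $T$ is consistent with $\IS{n}+\exp+\neg\BS{n+1}$ for some $n\ge0$. The latter theory decides every $\IS{k}$ and $\BS{k}$, so it extends $T$. By Lemma \ref{lem:not-tight}, $T$ is not tight.

(b) $\PA$ is solid \cite{visser,enayat}. Suppose that $T$ is neat but does not prove $\PA$. By (a), $T\vdash\IB$, so $T$ is consistent with some $\Bn{n}$. As above, $\Bn{n}$ then extends $T$. It is shown in \cite[Section 6.2]{gkl} that $\PA$ is a retract of a certain extension $V$ of $\Bn{n}$. Both $\PA$ and $V$ extend $T$, and $\PA\nvdash V$. This contradicts neatness.
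\end{proof}

\subsection{Semantically tight but not neat}

In \cite[Section 6.2]{gkl}, Gruza, Kołodziejczyk and Łełyk define subtheories $S_n$ of $\PA$, for $n\ge1$, and prove that they are tight but not neat. Their Question 4 asks whether these theories are semantically tight.

\begin{corollary}\label{cor:sn}
Each $S_n$ is semantically tight. Moreover, for every $n$, the subtheory $\IB+\exp+\IS{n}$ of $\PA$ is semantically tight but not neat.
\end{corollary}

\begin{proof}
By the definition of $S_n$, each of its models satisfies either $\PA$ or $\Bn{n}$. So $S_n\vdash\IB+\exp$, and Theorem \ref{thm:main} applies. The theory $\IB+\exp+\IS{n}$ is hierarchical, and it is weaker than $\PA$ because it is contained in the consistent theory $\Bn{n+1}$. So the second claim follows from Theorem \ref{thm:classification}.
\end{proof}

This supplies both missing entries in the fourth row of the table in \cite[Section 8]{gkl}. That paper also announces examples, due to Gruza, of the same combination of properties among variants of finite set theory.

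\subsection{Interpretability strength}

Every model of a tight subtheory of $\PA$ constructed in \cite{gkl} interprets a model of $\PA$. Semantical tightness can in fact be obtained with no increase in interpretability strength over $\BS{n}$.

\begin{corollary}\label{cor:strength}
For $n\ge2$, the semantically tight theories $\Bn{n}$ and $\IB+\BS{n}$ are mutually interpretable with $\BS{n}$. In particular, they are interpretable in $\IS{n}$.
\end{corollary}

\begin{proof}
Let $T=\BS{n}$; it proves $\IS{1}$ and hence $\exp$. Since $\Bn{n}\vdash\IB+T$, it is enough to interpret $\Bn{n}$ in $T$. We have $\IS{n}\vdash\Con(T)$ \cite{chp}, so $T+\neg\Con(T)$ proves $\Bn{n}$. Now $T$ interprets $T+\neg\Con(T)$ by Feferman's argument \cite{feferman}. If $\Con(T)$ fails, use the identity interpretation. If it holds, then the formalized second incompleteness theorem gives $\Con(T+\neg\Con(T))$, and the arithmetized completeness theorem provides an interpretation.
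\end{proof}

This gives the version of Pakhomov's question \cite[Question 3]{gkl} for semantical tightness a positive answer. As noted after that question in \cite{gkl}, $\IS{n}$ has a model that interprets no model of $\PA$. By Corollary \ref{cor:strength}, so does the semantically tight subtheory $\IB+\BS{n}$ of $\PA$. This answers the corresponding version of \cite[Question 1]{gkl}.

\section{Finitely axiomatized tight set theories}\label{sec:stronger}

Structures bi-interpretable with $\N$ have served to refute the tightness of fragments of set theory \cite{el,el-corr}. Together with Theorem \ref{thm:main}, the same structures yield finitely axiomatized tight theories.

\begin{theorem}\label{thm:transfer}
Suppose that $\Th(\KK)$ is bi-interpretable with $\Th(\N)$. Then every sentence true in $\KK$ is provable in some consistent finitely axiomatized tight theory in the language of $\KK$.
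\end{theorem}

\begin{proof}
Let $\mathsf K$ interpret $\Th(\KK)$ in $\Th(\N)$, let $\mathsf N$ be the inverse interpretation, and let $\KK\vDash\sigma$. Let $\alpha$ be the conjunction of $\sigma$ and the sentence saying that $\mathsf N$ defines a structure, that $\mathsf K$ defines a structure inside it, and that the appropriate formula from the bi-interpretation defines an isomorphism from the universe onto the latter. Let $\beta$ be the arithmetical sentence saying that $\mathsf K$ defines a model of $\alpha$, and that the other formula from the bi-interpretation defines an isomorphism from the universe onto the structure given by $\mathsf N$ in that model. Then $\KK\vDash\alpha$ and $\N\vDash\beta$.

As recalled in Section \ref{subsec:arith}, there is $n$ such that $U=\Bn{n}+\beta$ is consistent. Let $V$ be axiomatized by $\alpha$ and the $\mathsf N$-translations of the finitely many axioms of $U$. Then $\mathsf N$ interprets $U$ in $V$. If $\MM\vDash U$, then $\MM^{\mathsf K}\vDash\alpha$ and $(\MM^{\mathsf K})^{\mathsf N}\cong\MM$, so $\MM^{\mathsf K}\vDash V$. Thus $V$ is consistent, and $\mathsf K$ and $\mathsf N$ form a bi-interpretation between $U$ and $V$.

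For an extension $W$ of $V$, let $W^*$ consist of $U$ and the $\mathsf K$-translations of the axioms of $W$. The same interpretations make $W$ bi-interpretable with $W^*$. Moreover, $W^*$ determines $W$ up to equivalence, since a model of $V$ satisfies $W$ exactly if the structure defined in it by $\mathsf N$ satisfies $W^*$. If two extensions $W_1,W_2$ of $V$ are bi-interpretable, then so are $W_1^*$ and $W_2^*$. By Theorem \ref{thm:main}, $W_1^*\equiv W_2^*$, and hence $W_1\equiv W_2$.
\end{proof}

\begin{corollary}\label{cor:zfc}
If $\ZF$ is consistent, then every finite subtheory of $\ZFC$ has a consistent finitely axiomatized tight extension in the language of set theory.
\end{corollary}

\begin{proof}
By \cite[Theorems 2 and 3]{el-corr}, there is a model $\HH$ of $\ZF+V\!=\!L$ with the following property. For each $n\ge3$, the substructure $\KK$ of $\Sigma_n$-definable elements of $\HH$ satisfies all $\Pi_{n+1}$ sentences true in $\HH$, and $\Th(\KK)$ is bi-interpretable with $\Th(\N)$. For large enough $n$, this $\KK$ satisfies the given finite subtheory. Apply Theorem \ref{thm:transfer}.
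\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}

The solid subtheories of \cite{gkl} show that $\PA$ is not minimal among arbitrary solid theories. Theorem \ref{thm:classification} shows that minimality statements do hold within the induction and collection hierarchy, and that they distinguish retractions from bi-interpretations. Among the hierarchical subtheories of $\PA$, the only solid one is $\PA$ itself, while the weakest tight one is $\IB+\exp$.

Our argument uses collection only through Theorem \ref{thm:pc}. We do not know whether this makes Theorem \ref{thm:main} more general than its special case for $\IB+\exp$.

\begin{question}
Does $\EA+\PC$ prove $\IB$?
\end{question}

Kaye \cite{kaye97} proved that every model of $\Bn{n}$ is elementarily equivalent to a $\kappa$-like one, that is, to a model of some cardinality $\kappa$ whose proper initial segments are all smaller. Cardinality arguments in $\kappa$-like models give size comparisons resembling Lemma \ref{lem:no-injection}, but they do not obviously give the coded approximations of Lemma \ref{lem:lists}.

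\begin{question}
Is the common theory of all $\kappa$-like models of $\EA$ tight?
\end{question}

Finally, exponentiation is used heavily in both Theorem \ref{thm:pc} and Lemma \ref{lem:sharing}.

\begin{question}
Is $\IB$ tight without the axiom $\exp$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bl} J.~Benaloh and J.~Leichter. Generalized secret sharing and monotone functions. In \emph{Advances in Cryptology -- CRYPTO '88}, Lecture Notes in Computer Science 403, pages 27--35. Springer, 1990.

\bibitem{bkt} J.~Bourgain, N.~Katz, and T.~Tao. A sum-product estimate in finite fields, and applications. \emph{Geometric and Functional Analysis}, 14:27--57, 2004.

\bibitem{cm} C.~T.~Chong and K.~J.~Mourad. The degree of a $\Sigma_n$ cut. \emph{Annals of Pure and Applied Logic}, 48:227--235, 1990.

\bibitem{chp} P.~Clote, P.~Hájek, and J.~Paris. On some formalized conservation results in arithmetic. \emph{Archive for Mathematical Logic}, 30:201--218, 1990.

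\bibitem{enayat} A.~Enayat. Variations on a Visserian theme. In \emph{Liber Amicorum Alberti}. College Publications, 2016. arXiv:1702.07093.

\bibitem{el} A.~Enayat and M.~Łełyk. Categoricity-like properties in the first order realm. \emph{Journal for the Philosophy of Mathematics}, 1:63--98, 2024.

\bibitem{el-corr} A.~Enayat and M.~Łełyk. Corrigendum \& addendum to ``Categoricity-like properties in the first order realm''. arXiv:2603.06711, 2026.

\bibitem{feferman} S.~Feferman. Arithmetization of metamathematics in a general setting. \emph{Fundamenta Mathematicae}, 49:35--92, 1960.

\bibitem{fkwy} M.~Fiori-Carones, L.~A.~Kołodziejczyk, T.~L.~Wong, and K.~Yokoyama. An isomorphism theorem for models of Weak König's Lemma without primitive recursion. arXiv:2112.10876, 2021.

\bibitem{fh} A.~R.~Freire and J.~D.~Hamkins. Bi-interpretation in weak set theories. \emph{Journal of Symbolic Logic}, 86:609--634, 2021.

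\bibitem{fw} A.~R.~Freire and K.~J.~Williams. Non-tightness in class theory and second-order arithmetic. arXiv:2212.04445, 2022.

\bibitem{gm} E.~Glazer and T.~Meadows. Loose inductive set theories. arXiv:2610.41862, 2026.

\bibitem{gkl} P.~Gruza, L.~A.~Kołodziejczyk, and M.~Łełyk. Tightness and solidity in fragments of Peano Arithmetic. arXiv:2512.09120, 2025.

\bibitem{hp} P.~Hájek and P.~Pudlák. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{kaye91} R.~Kaye. Model-theoretic properties characterizing Peano arithmetic. \emph{Journal of Symbolic Logic}, 56:949--963, 1991.

\bibitem{kaye95} R.~Kaye. The theory of $\kappa$-like models of arithmetic. \emph{Notre Dame Journal of Formal Logic}, 36:547--559, 1995.

\bibitem{kaye97} R.~Kaye. Constructing $\kappa$-like models of arithmetic. \emph{Journal of the London Mathematical Society (2)}, 55:1--10, 1997.

\bibitem{kky} L.~A.~Kołodziejczyk, K.~W.~Kowalik, and K.~Yokoyama. How strong is Ramsey's theorem if infinity can be weak? arXiv:2011.02550, 2020.

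\bibitem{kossak} R.~Kossak. On extensions of models of strong fragments of arithmetic. \emph{Proceedings of the American Mathematical Society}, 108:223--232, 1990.

\bibitem{pudlak} P.~Pudlák. Cuts, consistency statements and interpretations. \emph{Journal of Symbolic Logic}, 50:423--441, 1985.

\bibitem{vaananen} J.~Väänänen. Tracing internal categoricity. \emph{Theoria}, 87:986--1000, 2021.

\bibitem{visser} A.~Visser. Categories of theories and interpretations. In \emph{Logic in Tehran}, Lecture Notes in Logic 26, pages 284--341. Association for Symbolic Logic, 2006.

\end{thebibliography}

\end{document}
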